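\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\title[Components of boundary strata]{Irreducible components of the boundary strata of moduli spaces of multi-scale differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The boundary of the multi-scale compactification of a stratum of differentials is divided into pieces indexed by enhanced level graphs. These pieces are often reducible. We determine their irreducible components for every graph whose vertices have genus at least two, with any number of levels and horizontal edges. When no vertex is hyperelliptic, the components are distinguished by the spin parities of certain subsurfaces.

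For vertices of arbitrary genus, and under a condition on the graph, we show that the components are counted by finite abelian groups assembled from groups attached to the individual vertices.
\end{abstract}

\maketitle

\section{Introduction}

A degenerating sequence of translation surfaces breaks into pieces of different sizes. After rescaling, each piece converges to a meromorphic differential. Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM1,BCGGM3} turned this picture into a smooth compactification of each projectivized stratum, the moduli space of \emph{multi-scale differentials}. Its boundary has one stratum for each \emph{enhanced level graph}. Such a graph records how the pieces are attached, the orders of their singularities, and which pieces are larger than which.

The graph does not determine a connected family of surfaces, and one would like to know the irreducible components of each boundary stratum. For the graph with one vertex and no edge, this is the classification of connected components due to Kontsevich and Zorich \cite{KZ} and to Boissy \cite{B:merom}. For a general graph there are three further difficulties.

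First, to glue two pieces one has to match their horizontal separatrices. With this in mind, and following a project of Smillie, Boissy \cite{B:hor} classified the components of strata of meromorphic differentials with a marked separatrix at each singularity. Second, the residues of a piece are subject to linear conditions, so that the piece varies in a \emph{generalized stratum}. The components of generalized strata of connected surfaces, without marked separatrices, were studied by Lee \cite{Lee} and by Lee and Wong \cite{LW}, who present their classification as a step towards the problem above. Third, the residue conditions tie different pieces to one another. In this paper we treat the three difficulties together.

Let $\Gamma$ be an enhanced level graph for a stratum of holomorphic or meromorphic differentials with labeled singularities, and let $V$ be its set of vertices. We write $D_\Gamma$ for the space of multi-scale differentials whose graph is identified with $\Gamma$, and we always assume that it is nonempty. It is smooth, so its irreducible and connected components coincide. The corresponding locus in the compactification is $D_\Gamma/\mathrm{Aut}(\Gamma)$, and its components are the orbits of those of $D_\Gamma$.

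The residues at all the poles of all the pieces range over a vector space $R_\Gamma$. Let $R_v$ be its projection to the residues at the vertex $v$, and let $\cH_v$ be the generalized stratum of differentials at $v$ with residues in $R_v$. The \emph{simple poles of $\Gamma$} are the marked simple poles and the ends of the horizontal edges. Two of them are \emph{parallel} if their residues are proportional linear forms on $R_\Gamma$. We say that a subset $S\subset V$ is \emph{even} if:
\begin{itemize}
\item every marked point on $S$ is a simple pole or has even order,
\item no vertical edge with an even number of prongs joins $S$ to $V\setminus S$,
\item each class of parallel simple poles has an even number of members on $S$.
\end{itemize}

\begin{theorem}\label{MT:spin}
Assume that every vertex of $\Gamma$ has genus at least two. Let $D_\Gamma^{nh}\subset D_\Gamma$ be the union of the components along which no piece lies in a hyperelliptic component of its generalized stratum.
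\begin{itemize}
\item Each even subset $S$ defines a locally constant function $Sp_S\colon D_\Gamma^{nh}\to\Z/2\Z$, described in Section~\ref{sec:genus2}. Two points lie in the same irreducible component if and only if all the $Sp_S$ agree on them.
\item If the orders of the zeroes at each vertex add up to at least five, then the number of irreducible components of $D_\Gamma^{nh}$ is the number of even subsets of $V$.
\end{itemize}
\end{theorem}

When there is no simple pole this number is $2^c$. Here one keeps only the edges with an even number of prongs, and $c$ counts the connected components of the resulting graph that carry no marked point of odd order. Horizontal edges behave differently. If $k$ vertices with only even marked zeroes are joined in a horizontal cycle, then every subset is even and there are $2^k$ components.

The next theorem allows hyperelliptic pieces and pieces of low genus. In Section~\ref{sec:frames} we attach a finite abelian group $G(\cC)$ to each component $\cC$ of a generalized stratum. It has a generator $\delta_P$ for each singularity $P$ other than a simple pole, as in \cite{B:hor}. It has a further generator $\delta_H$ for each hyperplane $H$ of residues that $\cC$ avoids. We call these hyperplanes \emph{forbidden}, and we regard hyperplanes of $R_v$ as hyperplanes of $R_\Gamma$. Two distinct vertices $v,w$ are \emph{linked} if the subspaces $R_v^*$ and $R_w^*$ of $R_\Gamma^*$ meet in dimension at least two.

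\begin{theorem}\label{MT:group}
Assume that no two vertices of genus at most one are linked. Choose a component $\cC_v$ of $\cH_v$ for each $v$. The irreducible components of $D_\Gamma$ whose pieces lie in the $\cC_v$ are permuted simply transitively by the quotient of $\bigoplus_v G(\cC_v)$ by the following elements:
\begin{itemize}
\item $\delta_P$, for each marked point $P$ that is not a simple pole,
\item $\delta_{e^+}+\delta_{e^-}$, for each vertical edge with ends $e^+$ and $e^-$,
\item for each hyperplane $H$ of $R_\Gamma$, the sum of the elements $\delta_H\in G(\cC_v)$ over the vertices at which $H$ is forbidden.
\end{itemize}
\end{theorem}

We compute $G(\cC)$ for every component of genus at least two, including the hyperelliptic ones (Propositions~\ref{prop:nonhyp} and~\ref{prop:hyp}). This gives all the components of $D_\Gamma$ for the graphs of Theorem~\ref{MT:spin}.

In low genus our results are partial. We obtain $G(\cC)$ for spheres without residue conditions, for tori with neither residue conditions nor simple poles, and for components that consist of one surface up to scale. We do not compute it for the other components of genus at most one. The hypothesis on linked vertices cannot be dropped (Remark~\ref{rem:linked}).

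\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls generalized strata and boundary strata, and states the results that we use from the literature.
\item Section~\ref{sec:frames} defines $G(\cC)$ and separates the vertices from one another, by studying the monodromy over the space of residues.
\item Section~\ref{sec:moves} constructs loops in generalized strata of genus at least two.
\item Section~\ref{sec:genus2} defines the spin invariant, proves the two theorems and treats hyperelliptic components.
\item Section~\ref{sec:low} deals with low genus.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Moduli spaces are understood as complex orbifolds. Except for $D_\Gamma$, they are not projectivized.

\subsection{Generalized strata}
Fix a genus $g$ and a set of labeled points $P$ with orders $m_P\in\Z$ adding up to $2g-2$. A point is \emph{even} or \emph{odd} according to the parity of $m_P$. We write $N$ for the sum of the positive orders. Fix also a partition of the poles into \emph{blocks}. Let $R$ be the space of vectors $(r_P)$, indexed by the poles, whose sum over each block vanishes. A vector of $R$ is \emph{admissible} if it is nonzero at every simple pole.

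The \emph{generalized stratum} $\cH$ consists of the differentials $(X,\omega)$ on connected surfaces that have these orders and whose residues lie in $R$. It is \emph{unconstrained} if there is at most one block. Residues are linear in period coordinates, so $\cH$ is smooth and the residue map $\res\colon\cH\to R$ is a submersion.

\begin{theorem}[Gendron--Tahar \cite{GT1}]\label{th:GT}
\leavevmode
\begin{enumerate}
\item If $g\geq1$, every admissible vector is attained on $\cH$. If $\cH$ is unconstrained, it is attained on each component.
\item If $g=0$ and some pole is not simple, every nonzero admissible vector is attained.
\item If $g=0$ and all poles are simple, the admissible vectors that are not attained lie on finitely many lines. There are none if there are at most three poles.
\end{enumerate}
\end{theorem}

On a sphere with exactly two poles, both nonsimple, the residues can vanish if and only if there are at least two zeroes \cite[Section~2]{B:hor}. We also need one case of the classification of generic isoresidual fibers.

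\begin{theorem}[Chen--Gendron--Prado--Tahar \cite{CGPT}]\label{th:CGPT}
In an unconstrained stratum of genus zero with two zeroes, one of which is simple, the generic fiber of $\res$ is connected.
\end{theorem}

A \emph{simple pair} is a block made of two simple poles. We say that $\cH$ has \emph{even type} if every odd point belongs to a simple pair. In that case, truncating and gluing the two half-cylinders of each simple pair gives a surface with only even singularities. The \emph{parity} of $(X,\omega)$ is the Arf invariant of the quadratic form on the mod $2$ homology of this surface given by $q(\gamma)=\ind(\gamma)+1$ on simple closed curves \cite{Johnson,KZ}. Here $\ind$ is the winding number with respect to the horizontal direction. The parity is locally constant.

Let $g\geq2$. A component of $\cH$ is \emph{hyperelliptic} if each of its surfaces has a hyperelliptic involution $\iota$ with $\iota^*\omega=-\omega$. Points of order zero are ignored in this definition. Forgetting them is a fibration with connected fibers that affects none of our invariants. In statements about a single generalized stratum of genus at least two, we therefore assume that there are none. We use the following part of the classification of Lee and Wong. For $R=0$ it is due to Lee \cite{Lee}, and in the absence of poles to Kontsevich and Zorich \cite{KZ}.

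\begin{theorem}[Lee--Wong \cite{LW}]\label{th:LW}
Let $g\geq2$.
\begin{enumerate}
\item In a hyperelliptic component, $\iota$ permutes the zeroes transitively, and each block is a single pole or a pair exchanged by $\iota$. The component contains all the hyperelliptic surfaces of $\cH$ whose involution permutes the labeled points in the same way.
\item There are at most two nonhyperelliptic components if $\cH$ has even type, and at most one otherwise.
\end{enumerate}
\end{theorem}

\subsection{Boundary strata}
We refer to \cite{BCGGM3} for the full definitions. A \emph{twisted differential} of type $\Gamma$ consists of a differential $(X_v,\omega_v)$ for each vertex. Its labeled points are the marked points and the half-edges at $v$. The two ends of a horizontal edge are simple poles with opposite residues. A vertical edge $e$ with $\kappa_e$ prongs has order $\kappa_e-1$ at its upper end $e^+$ and $-\kappa_e-1$ at its lower end $e^-$. The \emph{global residue condition} applies to each level $i$ and each connected component of $\Gamma_{>i}$ without a marked pole. It says that the residues at the lower ends of the edges joining this component to level $i$ add up to zero. These conditions and the residue theorem at each vertex define $R_\Gamma$.

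A \emph{prong} at a point of order $m\neq-1$ is a tangent vector $\xi$ such that $\omega=(1+O(z))z^m\,dz$ in a coordinate with $\partial_z=\xi$ at the point. There are $|m+1|$ prongs, and they correspond to the horizontal separatrices of \cite{B:hor}. A \emph{prong-matching} at a vertical edge amounts to one of the $\kappa_e$ tensors $\xi^+\otimes\xi^-$, where $\xi^\pm$ is a prong at $e^\pm$.

Let $W_\Gamma$ be the space of twisted differentials with a prong-matching at each vertical edge. The space $D_\Gamma$ is the quotient of $W_\Gamma$ by a connected group, which rescales the levels. Hence $W_\Gamma$ and $D_\Gamma$ have the same connected components.

\begin{lemma}\label{lem:blocks}
The space $R_v$ is defined by a partition of the poles at $v$ into blocks. If $v$ is linked to another vertex, then one of these blocks has at least three poles.
\end{lemma}

\begin{proof}
We build a bipartite graph $\Sigma$ whose edges are the poles of the pieces. On one side its vertices are those of $\Gamma$. On the other side, for each level $i$, take a vertex for each horizontal edge at that level, a vertex for each component of $\Gamma_{>i}$ without a marked pole, and one further vertex $\infty_i$. A pole at level $i$ joins its vertex to the condition in which it appears, or to $\infty_i$ if it appears in none. The residues around $\infty_i$ add up to zero as a consequence of the other equations. Thus $R_\Gamma$ is the space of flows on $\Sigma$.

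Group the edges at $v$ according to the component of $\Sigma\setminus v$ to which they lead. A flow has sum zero on each group $B$. Conversely, values on $B$ with sum zero extend to a flow supported on $B$ and on the corresponding component. So these groups are the blocks. A linear form in $R_v^*\cap R_w^*$ vanishes on the flows just constructed, except possibly for the block $B$ that leads to the component of $w$. Hence $\dim(R_v^*\cap R_w^*)\leq|B|-1$, and the intersection is zero if there is no such block.
\end{proof}

\section{Frames and residues}\label{sec:frames}

\subsection{The group $G(\cC)$}
Let $\cC$ be a component of a generalized stratum. The next lemma is a version of Kontsevich's observation that $\mathrm{GL}_2^+(\mathbb{R})$-invariant analytic sets are linear.

\begin{lemma}\label{lem:linear}
Only finitely many irreducible hypersurfaces of $R$ are disjoint from $\res(\cC)$, and they are linear hyperplanes.
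\end{lemma}

\begin{proof}
The image of $\cC$ contains a Zariski open set, which gives finiteness. Each such hypersurface $Z$ is then invariant under the connected group $\mathrm{GL}_2^+(\mathbb{R})$. If $r\in Z$, it follows that $sr+t\bar r\in Z$ for $|s|>|t|$, and hence for all $s,t\in\C$. In particular $\bar Z=Z$. The pairs $(r,\bar r)$ are Zariski dense in $Z\times Z$, so $Z$ is closed under linear combinations.
\end{proof}

These are the \emph{forbidden hyperplanes} of $\cC$. They include $\{r_P=0\}$ for each simple pole $P$. Fix an equation $\ell_H$ for each of them.

\begin{definition}
Let $\cC^{hor}\to\cC$ be the finite covering given by the choice of a prong at each point that is not a simple pole. A \emph{frame} consists of such a choice together with a value of $\log\ell_H$ for each forbidden hyperplane $H$. We denote by $\cC^{fr}$ the space of framed surfaces.
\end{definition}

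Let $\delta_P$ multiply the prong at $P$ by $e^{-2\pi i/(m_P+1)}$, and let $\delta_H$ add $2\pi i$ to $\log\ell_H$. Then $\cC^{fr}\to\cC$ is a principal covering with group
$$Hor(\cC)=\bigoplus_{m_P\neq-1}\bigl(\Z/(m_P+1)\Z\bigr)\delta_P\ \oplus\ \bigoplus_H\Z\,\delta_H .$$
Let $Mon(\cC)\subset Hor(\cC)$ be its monodromy group. The quotient
$$G(\cC)=Hor(\cC)/Mon(\cC)$$
acts simply transitively on $\pi_0(\cC^{fr})$.

For computations it is convenient to give each simple pole its own generator $\delta_P$. The \emph{winding vector} of a loop in $\cC$ is the element $\sum a_P\delta_P$ of $\bigoplus_P\Z/(m_P+1)\Z$, the sum being over all labeled points, defined as follows. At a simple pole, $a_P\in\Z$ is the winding number of the residue. At any other point, $a_P\delta_P$ is the monodromy of the prongs. Winding vectors form a group. Rotating the surface by $2\pi$ shows that this group contains $\rho=\sum_P\delta_P$.

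Suppose that all forbidden hyperplanes come from simple poles. We then identify $\delta_H$ with the sum of the $\delta_P$ over the one or two simple poles whose residue vanishes on $H$. With this identification, $Mon(\cC)$ is the group of winding vectors.

The following elements were introduced in \cite{B:hor}.

\begin{lemma}\label{lem:sphere}
In an unconstrained stratum of genus zero, the group of winding vectors is generated by $\rho$ and the elements $\tau_{P,Q}=m_Q\delta_P+m_P\delta_Q$, for $P\neq Q$.
\end{lemma}

\begin{proof}
Write $\omega=c\prod(x-x_P)^{m_P}dx$. The space of parameters $(c,(x_P))$ fibers over the stratum with connected fibers. Its first homology is generated by the loop of $c$ around $0$ and the loops of $x_P$ around $x_Q$. The coefficient $a_P$ is the winding number of the leading coefficient $c\prod_{Q\neq P}(x_P-x_Q)^{m_Q}$.
\end{proof}

\subsection{Monodromy over the space of residues}
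Outside a hypersurface $\Delta\subset R$, the algebraic map $\res\colon\cC^{hor}\to R$ is a locally trivial fibration \cite{Verdier}. Since surfaces can be rescaled, we may take $\Delta$ to be a cone. We also take it to contain the forbidden hyperplanes. Let $Y$ be the finite set of connected components of a fiber. The group $\pi=\pi_1(R\setminus\Delta)$ acts on $Y$ and commutes with the deck group of $\cC^{hor}\to\cC$. Because $\cC$ is irreducible, these two groups together act transitively.

We say that $\cC$ is \emph{tame} if $\pi'=[\pi,\pi]$ acts trivially on $Y$. This does not depend on $\Delta$.

\begin{lemma}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item If the generic fiber of $\cC\to R$ is connected, then $\cC$ is tame.
\item A meridian of a component of $\Delta$ that is not forbidden acts trivially on $Y/\pi'$.
\item After a choice of logarithms at the base point, $\pi_0(\cC^{fr})=Y/\pi'$. In particular $G(\cC)$ is finite.
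\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the abelian deck group is transitive on $Y$, so its centralizer in the permutation group of $Y$ is abelian.

For (2), the open set $\res(\cC)$ meets the given component, and hence contains a smooth point of $\Delta$ lying on it. The residue map has a local section there, so some meridian has a fixed point in $Y$. Now $\pi/\pi'$ and the deck group generate a transitive abelian group of permutations of $Y/\pi'$. In such a group, an element with a fixed point is trivial.

For (3), removing the preimage of $\Delta$ does not change the connected components. The components of $\cC^{fr}$ are therefore the orbits on $Y$ of the group of loops that do not wind around any forbidden hyperplane. This group is generated by $\pi'$ and the meridians in (2).
\end{proof}

\subsection{Separating the vertices}
Fix $\Gamma$ and components $\cC_v\subset\cH_v$. Let $W\subset W_\Gamma$ be the set where $(X_v,\omega_v)\in\cC_v$ for all $v$. Let $\Lambda\subset\bigoplus_vHor(\cC_v)$ be the subgroup generated by the three kinds of elements in Theorem~\ref{MT:group}. When a hyperplane of $R_\Gamma$ is forbidden at several vertices, we use the same equation $\ell_H$ at all of them.

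Given a point of $W$, frame each piece so that the prongs induce the given prong-matchings and each $\log\ell_H$ has the same value at all vertices concerned. Such a choice is unique up to $\Lambda$. We obtain a map
\begin{equation}\label{eq:map}
\pi_0(W)\longrightarrow\Bigl(\prod_v\pi_0(\cC_v^{fr})\Bigr)\Big/\Lambda .
\end{equation}

\begin{proposition}\label{prop:separate}
Assume that whenever $v$ and $w$ are linked, one of $\cC_v$ and $\cC_w$ is tame. Then \eqref{eq:map} is a bijection.
\end{proposition}

\begin{proof}
Let $\widetilde W\subset\prod_v\cC_v^{fr}$ be the set where the residues lie in $R_\Gamma$ and the logarithms agree. Then $W=\widetilde W/\Lambda$. It suffices to prove that the inclusion of $\widetilde W$ in the product induces a bijection on $\pi_0$.

Let $\Delta_v$ and $Y_v$ be as above, and pull $\Delta_v$ back to $R_\Gamma$. Put $\Delta=\bigcup\Delta_v$ and $\pi=\pi_1(R_\Gamma\setminus\Delta)$. This group surjects onto each $\pi_1(R_v\setminus\Delta_v)$. The map $\widetilde W\to R_\Gamma$ is a submersion, so we may remove the preimage of $\Delta$. Then $\pi_0(\widetilde W)$ is the set of orbits on $\prod Y_v$ of the group generated by $\pi'=[\pi,\pi]$ and by the meridians of those components of $\Delta$ that are forbidden at no vertex.

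We claim that the orbits of $\pi'$ on $\prod Y_v$ are the products of its orbits on the factors. The remaining meridians act trivially on $\prod(Y_v/\pi')$ by Lemma~\ref{lem:Y}(2). So the claim and Lemma~\ref{lem:Y}(3) imply the proposition.

Let $K_v$ be the group of elements of $\pi'$ that act trivially on $Y_w$ for all $w\neq v$. It is normal in $\pi$. To prove the claim we show that $K_v$ and $\pi'$ have the same image in the permutation group of $Y_v$. This is clear if $\cC_v$ is tame, so assume that it is not.

By Zariski's theorem, $\pi$ is generated by meridians, one for each point where a generic line meets $\Delta$. Those that do not belong to a component of $\Delta_v$ act trivially on $Y_v$. Let $\gamma,\gamma'$ be two of the others. Suppose that $[\gamma,\gamma']$ acts nontrivially on $Y_w$ for some $w\neq v$. Then $\cC_w$ is not tame, so $v$ and $w$ are not linked. Moreover, $\gamma$ and $\gamma'$ both go around components common to $\Delta_v$ and $\Delta_w$.

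The equation of such a component is an irreducible homogeneous polynomial in
$$\mathrm{Sym}(R_v^*)\cap\mathrm{Sym}(R_w^*)=\mathrm{Sym}(R_v^*\cap R_w^*).$$
Since $\dim(R_v^*\cap R_w^*)\leq1$, there is at most one common component and it is a hyperplane. The line meets it only once, so $\gamma=\gamma'$, which is a contradiction. Thus all these commutators lie in $K_v$. As $K_v$ is normal, its image contains that of $\pi'$.
\end{proof}

\section{Elementary moves in generalized strata}\label{sec:moves}

\subsection{Plumbing}
Let $\cH$ be a generalized stratum. A \emph{two-level surface} for $\cH$ is a nodal curve carrying the labeled points, with a differential on each component whose orders follow an enhanced level graph with two levels and no horizontal edge. We impose two conditions on the residues.
\begin{itemize}
\item In each block, the residues of the poles lying on the upper level add up to zero.
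\item Put two poles of the lower level, labeled or nodal, in the same class if they are joined by a chain of blocks and upper components. The residues in each class add up to zero.
\end{itemize}

These are the conditions under which the plumbing construction of \cite{BCGGM1,BCGGM3} produces surfaces of $\cH$; see also \cite[Section~4]{CMZ}. One multiplies the lower level by a small positive number and corrects the upper level by a small differential with simple poles. The second condition allows this correction to match the residues at the nodes while keeping all block sums zero. One then glues according to a prong-matching. The construction can be carried out continuously over any compact family of prong-matched surfaces. In particular, the component of $\cH$ obtained in this way is locally constant.

\begin{lemma}\label{lem:plumb}
Suppose that a prong-matched two-level surface is plumbed into the component $\cC$. Move its components along loops that respect the residue conditions, and let $\sum a_P\delta_P$ be the sum of their winding vectors. Assume that $a_{e^+}\equiv a_{e^-}\pmod{\kappa_e}$ for every edge. Then the part of this sum carried by the labeled points of $\cH$ is a winding vector of $\cC$.
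\end{lemma}

\begin{proof}
Along the loop, $\xi^+\otimes\xi^-$ is multiplied by $e^{2\pi i(a_{e^-}-a_{e^+})/\kappa_e}=1$. So we have a loop of prong-matched surfaces, and plumbing turns it into a loop in $\cC$. Near the labeled points, plumbing changes the differential by a positive factor and a small perturbation. The winding is therefore unchanged.
\end{proof}

The next lemma lets us reach a prescribed component. The change of parity that it uses is standard; compare the appendix of \cite{B:hor}.

\begin{lemma}\label{lem:reach}
Let $g\geq2$. Suppose that two components of a two-level surface are joined by two edges, with $\kappa$ and $\kappa'$ prongs.
\begin{enumerate}
\item If $\kappa\neq\kappa'$, then plumbing never gives a hyperelliptic component.
\item Assume that $\kappa$ is even, and either that $\kappa\neq\kappa'$ or that $\cH$ has no hyperelliptic component. Then every nonhyperelliptic component is obtained for a suitable prong-matching. If $\cH$ has even type, both parities occur.
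\end{enumerate}
\end{lemma}

\begin{proof}
A limit of hyperelliptic surfaces has an involution that preserves levels and orders and acts by $-1$ on the homology of the dual graph. It cannot reverse a vertical edge, so it must exchange the two given edges. This proves (1).

For (2), by Theorem~\ref{th:LW} we only need to obtain both parities in even type. Let $\alpha$ be the vanishing cycle of the first edge. It has index $\pm\kappa$, so $q(\alpha)=1$. Changing the prong-matching by one step changes by $\pm1$ the index of a curve that crosses $\alpha$ once. Thus $q(x)$ is replaced by $q(x)+x\cdot\alpha$, and the Arf invariant changes by $q(\alpha)=1$.
\end{proof}

\subsection{Existence of the moves}
Let $g\geq2$ and assume that there is at least one pole, so that $N\geq4$. For $0<\kappa<N$, a two-level surface has \emph{type $T_\kappa$} if it consists of the following two components.
\begin{itemize}
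\item The upper one has genus $g-1$. It carries all the poles and two nodes $Z,Z'$, of orders $\kappa-1$ and $N-\kappa-1$.
\item The lower one is a sphere. It carries all the zeroes and the corresponding nodes $L,L'$.
\end{itemize}
The sphere is unconstrained. The upper component ranges over a generalized stratum with the same blocks as $\cH$. By Theorem~\ref{th:GT}, it can have any admissible residues.

Suppose that a surface of type $T_\kappa$ is plumbed into $\cC$. Apply Lemmas~\ref{lem:sphere} and~\ref{lem:plumb} to the sphere, using $\tau_{P,Q}$ and $\kappa\,\tau_{P,L}$. For distinct zeroes $P,Q$ in the first case and any zero $P$ in the second, we find that
\begin{equation}\label{eq:zeroes}
\tau_{P,Q}\quad\text{and}\quad\kappa(\kappa+1)\delta_P\quad\text{are winding vectors of }\cC .
\end{equation}

\begin{proposition}\label{prop:moves}
Let $\cC$ be a nonhyperelliptic component of genus $g\geq2$ with at least one pole. Every admissible residue vector is attained on $\cC$. The following are winding vectors of $\cC$:
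\begin{itemize}
\item $\delta_P$, for $P$ even,
\item $\delta_P+\delta_Q$, for each simple pair $\{P,Q\}$,
\item $\delta_P+\delta_Q$, for any two odd points, possibly equal, that do not belong to simple pairs.
\end{itemize}
\end{proposition}

\begin{proof}
If $P$ is even then $\delta_P$ has odd order, so it is enough to obtain $2\delta_P$.

Suppose first that $N=4$. Then $g=2$, and there is either one double pole or one simple pair, so the claim about residues is clear. There is only one nonhyperelliptic component \cite{B:merom}. It is reached from type $T_1$, by Lemma~\ref{lem:reach}(1). Now \eqref{eq:zeroes} gives the required vectors at the zeroes, and $\rho$ then gives that of the simple pair.

From now on $N\geq5$. By Lemma~\ref{lem:reach}, \emph{every} surface of type $T_2$ can be plumbed into $\cC$. Its two nodal residues are opposite, so the correction needs poles only at the nodes. The residues at the labeled poles are then unchanged, and every admissible vector is attained.

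Let $\cH'$ be the generalized stratum of the upper component in type $T_2$. By Lemma~\ref{lem:plumb}, a winding vector of any component of $\cH'$ that vanishes at $Z$ and $Z'$ is a winding vector of $\cC$. We argue by induction on the number of simple poles. The induction hypothesis is used only in Step~4.

\smallskip
\emph{Step 1: poles in one block.} Let $B$ be a block and $b=-\sum_{P\in B}m_P$. If $B$ is a double pole, there is nothing to prove.

If $B$ is a simple pair, take a two-level surface for $\cH'$ whose upper level is a sphere carrying $B$ and one node of order zero. The lower level has genus $g-1$ and exists by Theorem~\ref{th:GT}(1). Rotating the sphere gives $\delta_P+\delta_Q$.

If $b\geq3$, take instead a sphere carrying $B$ and two nodes $E,E'$ of orders $1$ and $b-3$. The lower level has genus $g-2$, and its two nodes form a new block of nonsimple poles. We can give them nonzero residues, so the lower level exists by Theorem~\ref{th:GT}. The sphere is unconstrained. On it we have
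$$\tau_{P,E}=\delta_P+m_P\delta_E,\qquad 2\delta_E=0 .$$
This gives $\delta_P$ for even $P\in B$, and $\delta_P+\delta_Q$ for all odd $P,Q\in B$.

\smallskip
\emph{Step 2: zeroes.} We show that $2\delta_P$ is a winding vector for each zero $P$. If $P$ is the only zero, this follows from $2\rho$ and Step~1. Otherwise, \eqref{eq:zeroes} for $T_2$ gives $6\delta_P$. If there are exactly two zeroes and both have order $4$, this is enough, since $5\delta_P=0$.

In the remaining cases, either $N\neq8$ or there is no hyperelliptic component, by Theorem~\ref{th:LW}(1). Then Lemma~\ref{lem:reach} applies to $T_4$, and \eqref{eq:zeroes} gives $20\delta_P$. Together with $6\delta_P$ this yields $2\delta_P$. For two odd zeroes, $\tau_{P,Q}$ now gives $\delta_P+\delta_Q$.

\smallskip
\emph{Step 3: odd points that are not simple poles.} Let $P$ be an odd zero and $Q$ a pole with $m_Q=-b$, where $b\geq3$ is odd. Take a two-level surface for $\cH'$ whose upper level is a sphere carrying $Q$, the simple zero $Z$ and one node of order $b-3$. The lower level has genus $g-1$, so it exists. Thus $\tau_{Q,Z}=\delta_Q+\delta_Z$ is a winding vector of some component of $\cH'$. On the lower sphere of $T_2$ we have $\tau_{P,L}=-3\delta_P+\delta_L$. Lemma~\ref{lem:plumb} gives $\delta_Q-3\delta_P$, and hence $\delta_P+\delta_Q$.

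Next let $P,Q$ be distinct odd nonsimple poles, and put $b=-m_P-m_Q\geq6$. Take a two-level surface for $\cH'$ whose upper level is a sphere carrying $P$ and $Q$, both with zero residue, and two nodes of orders $2$ and $b-4$. Such a sphere exists because it has two zeroes. The lower level has genus $g-2$ and exists as in Step~1. Rotate the sphere through $3(b-3)$ full turns. This fixes the prongs at both nodes and gives an odd multiple of $\delta_P+\delta_Q$.

\smallskip
\emph{Step 4: simple poles.} Let $P$ be a simple pole in a block $B$ that is not a simple pair. Let $Q\notin B$ be an odd point outside the simple pairs. If $B$ consists of $P$ and one odd nonsimple pole, Step~1 lets us replace $P$ by that pole. The same applies to $Q$. By Step~3 and by symmetry, we may therefore assume that $B$ is not of this form. Then there is a set $I\subset B$ containing $P$, with $|I|\geq2$ and $\sum_{I}m$ odd.

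Put $I$ on an upper sphere with a single node $e^+$. The lower level ranges over the generalized stratum $\cH''$ of genus $g$ in which $I$ is replaced by one odd nonsimple pole $e^-$. It has fewer simple poles. Choose the lower level in a nonhyperelliptic component $\cC''$, which exists by Lemma~\ref{lem:reach}.

If plumbing gave a hyperelliptic component, then by local constancy every surface of $\cC''$ would inherit a hyperelliptic involution negating its differential. So it gives a nonhyperelliptic component. This component is $\cC$, because $\cH$ does not have even type. By induction, $\delta_{e^-}+\delta_Q$ is a winding vector of $\cC''$. Adding a rotation of the sphere, Lemma~\ref{lem:plumb} gives $\delta_Q+\sum_{P'\in I}\delta_{P'}$. The set $I$ contains an odd number of odd poles, so Step~1 reduces this vector to $\delta_P+\delta_Q$.
\end{proof}

\subsection{Tameness}

\begin{proposition}\label{prop:tame}
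If $g\geq2$ and some block has at least three poles, then every component $\cC$ of $\cH$ is tame.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:LW}(1) there is no hyperelliptic component. Let $B$ be a block with at least three poles, of total order $-b$. Consider the following two-level surfaces. The block $B$ lies on an upper sphere with two nodes, of orders $1$ and $b-3$. Every other block with at least two poles lies on its own upper sphere, with one node. The lower level has genus $g-1$, carries the remaining points and has zero residues. We fix it once and for all.

By Lemma~\ref{lem:reach}, a suitable prong-matching plumbs these surfaces into $\cC$. Plumbing does not change their residues. The generic isoresidual fiber of the sphere carrying $B$ is connected. This is Theorem~\ref{th:CGPT} when $b\geq4$. When $b=3$, it holds because the three residues determine the differential. So that sphere lies in a tame stratum, by Lemma~\ref{lem:Y}(1).

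Write $R=\bigoplus R_{B'}$ as a sum over the blocks. Remove from each $R_{B'}$ a conical hypersurface outside which the spheres used for $B'$, with their prongs, give fibrations. Let $\pi_{B'}$ be the fundamental group of the complement. After enlarging $\Delta$, we have a surjection $\pi\to\prod\pi_{B'}$. Let $\Pi_B\subset\pi$ be the preimage of the subgroup $[\pi_B,\pi_B]$ of the product.

Take $\gamma\in\Pi_B$. Each of its projections is homotopic to a loop that lifts to a loop of spheres with marked prongs, starting from a fixed base point. For $B$ this follows from tameness, and for the other blocks the projection is null-homotopic. Plumbing gives a loop in $\cC^{hor}$ over $\gamma$: we lift $\gamma$ itself and close up the lift inside the fiber. Hence $\Pi_B$ has a fixed point in $Y$.

The group $\Pi_B$ is normal, and $\pi$ acts transitively on $Y$ together with the deck group. Therefore $\Pi_B$ acts trivially. Finally, $\pi_{B'}$ is abelian when $|B'|\leq2$. So the groups $\Pi_B$ with $|B|\geq3$ generate a subgroup that contains $[\pi,\pi]$.
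\end{proof}

\section{Genus at least two}\label{sec:genus2}

\subsection{A topological invariant}
We extend Boissy's invariant $Sp$ \cite[Section~5]{B:hor} to surfaces with arbitrary simple poles. It is a form of the Arf invariant of a framed surface with boundary; compare \cite{RW}.

At a simple pole, $r_P$ is a constant multiple of some $\ell_H$. Once a logarithm of this constant is fixed, a frame determines $\log r_P$. Group the odd points into ordered pairs, so that each simple pair is one of them. For a simple pair $(P,Q)$, choose the constants so that $\log r_Q=\log r_P-i\pi$. Put $\theta_P=\mathrm{Im}\log r_P$ at a simple pole and $\theta_P=0$ elsewhere.

For each pair $(P,Q)$ choose a simple arc $\gamma$ from $P$ to $Q$. We require it to meet its endpoints along the marked prongs, or radially at a simple pole. Its direction for the flat structure tends to $\theta_P$ at $P$ and to $\theta_Q+\pi$ at $Q$. Its total turning is therefore
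$$\theta_Q+\pi-\theta_P+2\pi\ind(\gamma)$$
for some integer $\ind(\gamma)$.

Remove a small disc around each odd point and join the two boundary circles of each pair by an annulus. The horizontal direction defines a spin structure away from the singularities. It extends uniquely over the even points. It extends in two ways over each annulus, and the core curve $\alpha$ of the annulus has $q(\alpha)=1$. Close up $\gamma$ through the annulus to a curve $\beta$, and choose the extension for which $q(\beta)=\ind(\gamma)+1$.

This extension does not depend on $\gamma$. Indeed, for a fixed extension, replacing $\gamma$ by another arc with the same ends changes $q(\beta)$ and $\ind(\gamma)$ by the same winding number mod $2$. We define $Sp$ to be the Arf invariant of the resulting spin structure. It is a locally constant function of the framed surface, and in even type it equals the parity.

Changing the prong or the logarithm at one odd point by one step changes $\ind(\gamma)$ by $\pm1$. This switches the extension over one annulus, and so changes $Sp$ by $q(\alpha)=1$. Hence
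\begin{equation}\label{eq:Sp}
Sp\circ\delta_P=Sp+m_P,\qquad Sp\circ\delta_H=Sp+s_H,
\end{equation}
where $s_H$ is the number of simple poles whose residue vanishes on $H$.

\begin{proposition}\label{prop:nonhyp}
Let $g\geq2$. For a nonhyperelliptic component $\cC$, the forbidden hyperplanes are those of the simple poles. The group $G(\cC)$ is trivial in even type and is $\Z/2\Z$ otherwise. The map
$$Sp\colon\bigsqcup_{\cC\text{ nonhyperelliptic}}\pi_0(\cC^{fr})\longrightarrow\Z/2\Z$$
is injective, and it is bijective if $N\geq5$.
\end{proposition}

\begin{proof}
Suppose that there is a pole. Proposition~\ref{prop:moves} gives the forbidden hyperplanes. It also shows that $G(\cC)$ is trivial in even type and has order at most two otherwise. In the latter case $Sp$ takes both values on $\cC^{fr}$ by \eqref{eq:Sp}, and $\cC$ is the only nonhyperelliptic component.

If $N\geq5$, Lemma~\ref{lem:reach} applied to $T_2$ shows that a nonhyperelliptic component exists, and that in even type there is exactly one of each parity. If $N=4$ there is only one \cite{B:merom}.

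Without poles, the components are given by \cite{KZ} and the order of $G(\cC)$ by \cite{B:labeled}. The statement then follows from \eqref{eq:Sp} in the same way.
\end{proof}

\subsection{Proof of Theorems~\ref{MT:spin} and~\ref{MT:group}}

\begin{proof}[Proof of Theorem~\ref{MT:group}]
If two vertices are linked, one of them has genus at least two. By Lemma~\ref{lem:blocks} it has a block with at least three poles. Its component is then tame, by Proposition~\ref{prop:tame}. So Proposition~\ref{prop:separate} applies. The target of \eqref{eq:map} is a principal homogeneous space under the quotient of $\bigoplus_vG(\cC_v)$ by the image of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:spin}]
Let $(u_v)$ be the standard basis of $(\Z/2\Z)^V$. For a point or half-edge $P$, let $v(P)$ be the vertex that carries it. By \eqref{eq:Sp}, the generators of $\Lambda$ change the vector $(Sp(X_v))_{v\in V}$ by
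\begin{itemize}
\item $m_Pu_{v(P)}$, for a marked point $P$ that is not a simple pole,
\item $(\kappa_e+1)(u_{v(e^+)}+u_{v(e^-)})$, for a vertical edge $e$,
\item the sum of the $u_{v(P)}$ over a class of parallel simple poles.
\end{itemize}
Let $\bar\Lambda$ be the span of these vectors.

Combine the bijection \eqref{eq:map} with Proposition~\ref{prop:nonhyp}, and let the $\cC_v$ run over the nonhyperelliptic components. We obtain an injection
$$\pi_0(D_\Gamma^{nh})\longrightarrow(\Z/2\Z)^V/\bar\Lambda .$$
It is a bijection if $N\geq5$ at every vertex. The linear form that adds up the coordinates in $S$ vanishes on $\bar\Lambda$ exactly when $S$ is even. The theorem follows, with
$$Sp_S=\sum_{v\in S}Sp(X_v),$$
where the pieces are framed as in \eqref{eq:map}.
\end{proof}

\subsection{Hyperelliptic components}
Let $\cC$ be hyperelliptic, with $g\geq2$. The square of $\omega$ descends to a quadratic differential $\varphi$ on the sphere $X/\iota$. A Weierstrass point where $\omega$ has order $m$, possibly zero, gives a point of odd order $m-1$. A pair of conjugate points of order $m$ gives a point of order $2m$.

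By Theorem~\ref{th:LW}(1), $\varphi$ has a single zero $x_0$. Call its order $n_0$ and place it at infinity. Then
$$\varphi=c\prod_{i=1}^k(x-x_i)^{n_i}\,dx^2,\qquad n_i\leq-1 .$$
At least five of the poles $x_i$ are odd. Let $A$ be the quotient of $\bigoplus_{i=0}^k\bigl(\Z/(n_i+2)\Z\bigr)\epsilon_i$ by the elements
$$\epsilon_0+\dots+\epsilon_k\qquad\text{and}\qquad t_{ij}=n_j\epsilon_i+n_i\epsilon_j\quad(1\leq i<j\leq k).$$
Note that $A=0$ as soon as some $n_i$ equals $-1$. This is the case when some Weierstrass point is a regular point of $\omega$.

\begin{proposition}\label{prop:hyp}
The forbidden hyperplanes of $\cC$ are those of the simple pairs, and
$$G(\cC)\cong A\oplus\bigoplus_{\{P,P'\}}\Z/(m_P+1)\Z ,$$
where the sum is over the conjugate pairs other than simple pairs. The generator attached to a Weierstrass point or a simple pair above $x_i$ is sent to $2\epsilon_i$. For any other pair $\{P,P'\}$ above $x_i$, the generators $\delta_P$ and $\delta_{P'}$ are sent to $(2\epsilon_i,1)$ and $(0,-1)$.
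\end{proposition}

Call a pole of $\varphi$ \emph{tied} if it comes from two conjugate poles each of which is a block by itself. The residue conditions say that $\sqrt\varphi$ has no residue at the tied poles. The other poles are \emph{free}. They include all the odd ones. We first show that such conditions can be solved, using chains like those of \cite{B:hor,GT1}.

\begin{lemma}\label{lem:chain}
Consider a list of negative orders, some of which are declared tied, the tied orders being even and at most $-4$. Assume that there are at least two free orders and that one of them is odd. Then there are distinct points $x_i$ for which the residues at the tied poles vanish. At any such configuration the differentials of these equations are independent.
\end{lemma}

\begin{proof}
We may assume that there is a tied pole. Since $\varphi$ is not a square, its canonical double cover is connected. The residues are then independent linear forms in the anti-invariant period coordinates \cite{BCGGM2}. This proves the last claim. By the implicit function theorem a free pole can be split into several, so it suffices to treat the case of exactly two free poles.

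For each tied pole of order $-2b$, take the cone $(\C,z^{b-2}dz)$ and slit it along a unit segment starting at the origin. For a free pole of order $n\leq-2$, we need a flat disc that contains the pole and is bounded by one closed unit segment.
\begin{itemize}
\item For $n=-2$, take a half-cylinder.
\item For $n=-3$, take a half-plane and glue together the two boundary rays outside a unit segment.
\item For $n=-4$, remove a half-strip of unit width from the plane and glue its two long sides.
\item To pass from $n\leq-3$ to $n-2$, insert a slit plane along a ray issuing from the vertex.
\end{itemize}
Glue the slit cones to one another in a chain, and close the two ends with the discs. For a free pole of order $-1$, fold the end segment in half instead. All the endpoints of the segments become one point. The result is a sphere with the required poles and one further singularity.
\end{proof}

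\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $\cQ$ be the moduli space of those $\varphi$ that satisfy the residue conditions, the poles of order $-1$ being unlabeled. By Theorem~\ref{th:LW}(1) it is the image of $\cC$, so it is connected.

\smallskip
\emph{Collisions.} Let $J$ be a set of at least two poles containing at most three odd ones. If $J$ contains a tied pole, assume that it also contains two free poles, one of them odd. Put $x_i=\eta y_i$ for $i\in J$, with $\eta$ small. After division by suitable powers of $\eta$, the residue equations are holomorphic at $\eta=0$. There they become the equations for the list $J$, together with those for the list in which $J$ is merged into one free pole. Both systems have nondegenerate solutions by Lemma~\ref{lem:chain}. We thus obtain a family in $\cQ$ over a punctured disc in $\eta$. The same argument applies to two disjoint pairs of free poles, with independent parameters.

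\smallskip
\emph{Forbidden hyperplanes.} The coordinates on $R$ are the residues $r_i$ at the free even poles. If $n_i\leq-4$, the hyperplane $\{r_i=0\}$ is met: apply Lemma~\ref{lem:chain} with $x_i$ tied as well.

Now let $\ell=\sum a_ir_i$ have two nonzero coefficients, say $a_1$ and $a_2$. For $j=1,2$, let $x_j$ approach an odd pole, with difference $s_j^2$, using two different odd poles. Then $r_j=s_j^{-k_j}(c_j+o(1))$ with $k_j\geq1$. The constant $c_j$ is nonzero, because it is a nonzero multiple of a binomial coefficient whose upper entry is a half-integer. The other residues stay bounded. Put $s_1=s^{k_2}$ and $s_2=us^{k_1}$. As $s\to0$, the function $s^{k_1k_2}\ell$ converges to $a_1c_1+a_2c_2u^{-k_2}$, which has a zero in $u$. By Hurwitz's theorem, $\ell$ vanishes somewhere on $\cC$. So only the hyperplanes of the simple pairs are forbidden.

\smallskip
\emph{Frames of $\varphi$.} Frame $\varphi$ at $x_i$ by a tangent vector on which its leading coefficient equals $1$. When $n_i=-2$, use a logarithm of that coefficient instead. Let $\epsilon_i$ be the change of frame caused by one positive turn of the leading coefficient. As in Lemma~\ref{lem:sphere}, the monodromy of $\cQ^{fr}\to\cQ$ contains $\sum\epsilon_i$ and lies in the group generated by $\sum\epsilon_i$ and the $t_{ij}$. If there are unlabeled poles, the latter group is everything.

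The loop of $\eta$ around $0$ in the collision of $J$ has monodromy $\sum_{i<j\in J}t_{ij}$. Let $f,f'$ denote free poles, $w,w'$ odd poles, and $p,p'$ tied poles.
\begin{itemize}
\item The set $\{f,f'\}$ gives $t_{ff'}$.
\item The sets $\{w,f,p\}$ and $\{w,w',f,p\}$ then give $t_{wp}+t_{fp}$ and $t_{wp}+t_{w'p}+t_{fp}$. Hence we obtain every $t_{w'p}$, and then every $t_{fp}$.
\item The set $\{w,w',p,p'\}$ finally gives $t_{pp'}$.
\end{itemize}
So $A$ acts simply transitively on $\pi_0(\cQ^{fr})$.

\smallskip
\emph{Frames of $\omega$.} At a Weierstrass point, squaring tangent vectors is a bijection from the prongs of $\omega$ to the frames of $\varphi$. At a conjugate pair $\{P,P'\}$, a frame of $\varphi$ selects a sign of $\sqrt\varphi$. It therefore amounts to the choice of the preimage labeled $P$, together with a prong at $P$, or a value of $\log r_P$ for a simple pair. The prong $\xi'$ at $P'$ is then determined by the ratio $\iota_*\xi/\xi'$, where $\xi$ is the prong at $P$. This ratio is an $(m_P+1)$-th root of $-1$, and so it is locally constant.

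Thus $\cC^{fr}$ is the product of $\cQ^{fr}$ with a principal homogeneous space under $\bigoplus\Z/(m_P+1)\Z$. One turn of the leading coefficient of $\omega$ makes two turns of that of $\varphi$. The generators therefore act as stated.
\end{proof}

\section{Low genus}\label{sec:low}

We list the components of genus at most one for which Theorem~\ref{MT:group} can be made explicit.

Suppose that $\cC$ consists of a single surface up to scale, after points of order zero are forgotten. Then $\dim R\leq1$, and the origin is forbidden if $\dim R=1$. The group $Mon(\cC)$ is generated by the rotation. So $G(\cC)$ is the quotient of $Hor(\cC)$ by the sum of all its generators.

If $\cC$ is an unconstrained component of genus one without simple poles, it has no forbidden hyperplane, by Theorem~\ref{th:GT}(1). Then $\cC^{fr}=\cC^{hor}$, and $G(\cC)$ is the group computed in \cite{B:hor}.

\begin{proposition}\label{prop:g0}
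Let $\cC$ be an unconstrained stratum of genus zero. If it has exactly two poles and at most one zero of positive order, then it consists of a single surface up to scale, as above. Otherwise its forbidden hyperplanes are in bijection with its simple poles, and
$$G(\cC)=\Bigl(\bigoplus_P\Z/(m_P+1)\Z\Bigr)\Big/\langle\rho,\ \tau_{P,Q}\rangle .$$
\end{proposition}

\begin{proof}
The first claim is clear. In the other cases there is no simple pair, so distinct simple poles define distinct hyperplanes. By Theorem~\ref{th:GT} and the sentence that follows it, the set of admissible vectors that are not attained is empty or has codimension at least two. So there is no other forbidden hyperplane. Lemma~\ref{lem:sphere} now gives $Mon(\cC)$.
\end{proof}

\begin{remark}\label{rem:linked}
Theorem~\ref{MT:group} fails for linked spheres. In the boundary of $\cH(3,3)$, consider two spheres joined by five horizontal edges, each sphere carrying one zero. On each sphere, the relations $\tau_{P,Q}$ show that all the generators are equal and have order at most two. The generators at the marked zeroes lie in $\Lambda$, so the group in Theorem~\ref{MT:group} is trivial. However, the residue map of $\cH(3,-1^5)$ has degree $6$ \cite{GT2}. The pairs $\bigl((X,\omega),(X,-\omega)\bigr)$ therefore form a component of $W_\Gamma$ that is not all of it.
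\end{remark}

\begin{thebibliography}{99}

\bibitem{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem{BCGGM3} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem{B:labeled} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier 63 (2013).

\bibitem{B:merom} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem{B:hor} C.~Boissy, \emph{Moduli space of meromorphic differentials with marked horizontal separatrices}, arXiv:1507.00555.

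\bibitem{CGPT} D.~Chen, Q.~Gendron, M.~Prado, G.~Tahar, \emph{Isoresidual curves}, preprint (2024).

\bibitem{CMZ} M.~Costantini, M.~M\"oller, J.~Zachhuber, \emph{The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022).

\bibitem{GT1} Q.~Gendron, G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem{GT2} Q.~Gendron, G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, Lett. Math. Phys. 112 (2022).

\bibitem{Johnson} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980).

\bibitem{KZ} M.~Kontsevich, A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem{Lee} M.~Lee, \emph{Connected components of strata of residueless meromorphic differentials}, arXiv:2310.07775.

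\bibitem{LW} M.~Lee, Y.~M.~Wong, \emph{Connected components of generalized strata of meromorphic differentials with residue conditions}, arXiv:2504.20165.

\bibitem{RW} O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7 (2014).

\bibitem{Verdier} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

\end{thebibliography}

\end{document}
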